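\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\begin{document}

\title{On Radial Pulsations of a Gaseous Star:\\ a Proof without the Nash-Moser Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T. Makino proved that, when $6/5<\gamma\leq 2$ and $\gamma/(\gamma-1)$ is an integer, each small time-periodic linear pulsation of a polytropic star approximates a solution of the Euler-Poisson equations which is smooth up to the vacuum boundary. We give a short proof of this theorem. After one differentiation with respect to the square of the radius, the equation of motion becomes an ordinary quasilinear wave equation on a sphere, coupled to an ordinary differential equation in time. There is then no boundary and no loss of derivatives, and a single application of the classical theorem on symmetric hyperbolic systems gives the solution, its smoothness and all the error estimates. The Cauchy problem is solved by the same argument.
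\end{abstract}

\section{Introduction}

A self-gravitating polytropic gas in spherically symmetric motion obeys the Euler-Poisson equations
\begin{equation}\label{EP}
\begin{gathered}
\rho_t+u\rho_r+\rho u_r+\frac2r\rho u=0,\qquad
\rho(u_t+uu_r)+P_r=-g_0\frac{\rho m}{r^2},\\
m=4\pi\int_0^r\rho(t,r')r'^2dr',\qquad P=A\rho^\gamma ,
\end{gathered}
\end{equation}
for the density $\rho$ and the velocity $u$, with positive constants $g_0,A$. The static solutions are given by the Lane-Emden equation, and their radius is finite when $\gamma>6/5$; see \cite{Ch,JL}. Throughout we assume
\begin{equation}\label{nu}
\nu:=\frac1{\gamma-1}\in\{1,2,3,4\},\qquad\mbox{that is,}\qquad \gamma\in\Big\{2,\frac32,\frac43,\frac54\Big\}.
\end{equation}
This says exactly that $6/5<\gamma\leq2$ and that $\gamma/(\gamma-1)=\gamma\nu=\nu+1$ is an integer. We fix an equilibrium $\bar\rho(r)$ with pressure $\bar P(r)$ and radius $R$, and we put
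$$s:=\frac{r^2}{R^2},\qquad h(s):=\frac{\gamma\bar P(r)}{R^2\bar\rho(r)}.$$

\begin{Lemma}\label{eq}
We have $h(s)=(1-s)c(s)$, where $c$ is positive and analytic on $[0,1]$.
\end{Lemma}

The proof of this classical fact is recalled in the Appendix.\\

We next review earlier work. The symmetrization of \cite{M86} requires $\rho^{(\gamma-1)/2}$ to be smooth across the vacuum boundary, and so excludes the equilibria. Their boundary behavior is the ``physical vacuum'' of \cite{LY}. Local existence with such a boundary was obtained by weighted energy methods in \cite{JM09,CS,JM15}, and with self-gravitation in \cite{LXZ,GL}.

The theorem discussed here is due to Makino \cite[Theorem 1]{M}. His proof uses the Nash-Moser theorem, with tame estimates built on \cite{MA} and on Kato's theory of linear evolution equations. In \cite{M17} he treated large non-integral $\nu$ by another version of the Nash-Moser theorem. Jang \cite{J} justified the time-periodic approximation for all relevant $\gamma$ by weighted energy estimates and Hardy inequalities.

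The proof below needs no Nash-Moser iteration, no higher order weighted estimates and no Hardy inequality, and it uses no existence theorem for a vacuum problem. Several of its ingredients are known. Makino observed in \cite{MA} that near the vacuum the linearized operator is essentially a radial Laplacian in dimension $2\nu+2$, and that $\partial/\partial r$ then counts as two derivatives. The latter was his reason for using the Nash-Moser theorem. Our Proposition \ref{str} is a form of the cancellation in \cite[Proposition 5]{M}. That a normal derivative raises the exponent of the weight by one is a basic feature of the estimates of \cite{JM15}. The realization of Jacobi operators on spheres (see \cite{DK}) is classical, and so is the device of differentiating a nonlinear equation to make it quasilinear. What we add is that these facts together remove the singularities from the \emph{nonlinear} problem.\\

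We use Lagrangian coordinates. From now on $r\in[0,R]$ labels the particle whose equilibrium radius is $r$, and $r(1+y(t,r))$ is its radius at time $t$. The density at this particle is $\bar\rho/J$, where
$$J=(1+y)^2(1+y+ry_r).$$
Since $g_0m/r^2=-\bar P'/\bar\rho$, the system (\ref{EP}) becomes
\begin{equation}\label{main}
y_{tt}+\frac{(1+y)^2}{\bar\rho r}\frac{\partial}{\partial r}\big(\bar PJ^{-\gamma}\big)
-\frac{1}{\bar\rho r}\frac{d\bar P}{dr}\frac1{(1+y)^2}=0 .
\end{equation}
This is equation (6) of \cite{M}. Using
$$\frac1r\frac{\partial}{\partial r}=\frac2{R^2}\frac{\partial}{\partial s},\qquad
\frac{\bar P}{\bar\rho}=\frac{R^2h}{\gamma},\qquad
\frac1{\bar\rho r}\frac{d\bar P}{dr}=2\nu h',$$
we write it in the variable $s$ as
\begin{equation}\label{mains}
y_{tt}=2h(1+y)^2J^{-\gamma-1}\partial_sJ-2\nu h'\big((1+y)^2J^{-\gamma}-(1+y)^{-2}\big),
\end{equation}
with $J=(1+y)^2(1+y+2sy_s)$.\\

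{\bf Main Goal} {\it Given $T>0$ and a time-periodic solution $y_1$ of the linearized equation, find smooth solutions $y=\varepsilon y_1+O(\varepsilon^2)$ of (\ref{main}) on $[0,T]\times[0,R]$, the error estimate being valid for all derivatives.}\\

For such a solution, $r\mapsto r(1+y)$ is a diffeomorphism of $[0,R]$ onto $[0,R_F(t)]$, where $R_F(t)=R(1+y(t,R))$. By Lemma \ref{eq}, $\rho^{\gamma-1}=\bar\rho^{\gamma-1}J^{1-\gamma}$ is smooth there and has a simple zero at $R_F(t)$. So the motion has a physical vacuum boundary.

\section{Analysis of the linearized equation}

Put
$$B(s):=10(1-s)-4(\nu+1)s,\qquad \mu(s):=s^{3/2}(1-s)^\nu,$$
$$\Lambda z:=4s(1-s)z_{ss}+B(s)z_s=\frac1\mu\big(4s(1-s)\mu z_s\big)_s .$$
Since $J=1+3y+2sy_s$ to first order, the linearization of (\ref{mains}) at $y=0$ is $z_{tt}+\mathcal Lz=0$, where
\begin{align}
-\mathcal Lz&=4shz_{ss}+\big(10h+4(\nu+1)sh'\big)z_s+2\nu(3\gamma-4)h'z\nonumber\\
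&=c\Lambda z+4(\nu+1)s(1-s)c'z_s+2\nu(3\gamma-4)h'z.\label{L}
\end{align}
The Friedrichs extension of $\mathcal L$ in $L^2(\bar\rho r^4dr)$ has eigenvalues tending to $+\infty$; see \cite{B,M}. We fix a positive eigenvalue $\lambda$, an eigenfunction $\Phi$ and a constant $\theta_0$, and set
$$y_1:=\sin(\sqrt\lambda\,t+\theta_0)\,\Phi .$$
All we use is that $\Phi$ solves $\mathcal L\Phi=\lambda\Phi$ on $0<s<1$ and belongs to $L^2(\bar\rho r^4dr)=L^2(\mu\,ds)$.

\begin{Proposition}\label{eig}
$\Phi$ is an analytic function of $s\in[0,1]$.
\end{Proposition}

{\bf Proof}\ By (\ref{L}) and Lemma \ref{eq}, the only singular points of $\mathcal L\Phi=\lambda\Phi$ in $[0,1]$ are $s=0$ and $s=1$. They are regular singular points, with exponents $0,-3/2$ and $0,-\nu$ respectively. By the method of Frobenius \cite[Chapter 4]{CL}, a solution which is not analytic at $s=0$, or at $s=1$, is asymptotic there to a non-zero multiple of $s^{-3/2}$, or of $(1-s)^{-\nu}$. Neither function belongs to $L^2(\mu\,ds)$, as $\nu\geq1$. $\blacksquare$\\

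We also need a uniqueness statement, which applies in particular to $z_{tt}+\mathcal Lz=0$.

\begin{Lemma}\label{lin}
Let $z,\alpha,\beta,\zeta\in C^\infty([0,T]\times[0,1])$ with $\alpha>0$. If
$$z_{tt}=\alpha\Lambda z+s(1-s)\beta z_s+\zeta z$$
and $z=z_t=0$ at $t=0$, then $z=0$.
\end{Lemma}

{\bf Proof}\ Let $E=\int_0^1\big(z_t^2/\alpha+4s(1-s)z_s^2+z^2\big)\mu\,ds$. Integration by parts produces no boundary terms and gives
$$E'=\int_0^1\Big(\Big(\frac1\alpha\Big)_tz_t^2+\frac{2z_t}{\alpha}\big(s(1-s)\beta z_s+\zeta z\big)+2zz_t\Big)\mu\,ds\leq CE .$$
Since $E(0)=0$, we get $E=0$. $\blacksquare$

\section{Statement of the main result}

\begin{Theorem}\label{T1}
Assume (\ref{nu}) and let $T>0$. There is $\varepsilon_0=\varepsilon_0(T)>0$ such that for $|\varepsilon|\leq\varepsilon_0$ the equation (\ref{main}) has a solution
$$y=\varepsilon y_1+\varepsilon w,\qquad w\in C^\infty([0,T]\times[0,R]),$$
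with $w=w_t=0$ at $t=0$ and, for every $n$,
$$\sup_{j+k\leq n}\big\|\partial_t^j\partial_r^kw\big\|_{L^\infty([0,T]\times[0,R])}\leq C_n|\varepsilon| ,$$
where $C_n$ is independent of $\varepsilon$. Moreover $y$ is a $C^\infty$ function of $(t,s,\varepsilon)\in[0,T]\times[0,1]\times[-\varepsilon_0,\varepsilon_0]$.
\end{Theorem}

This contains \cite[Theorem 1]{M}, whose equation (13) is (\ref{main}) written for the unknown $w$.\\

Let $p$ and $q$ stand for $y_s$ and $y_{ss}$. We have $J=(1+y)^2(1+y+2sp)$ and
$$\partial_sJ=(1+y)^2(2sq+5p)+4s(1+y)p^2 .$$
Hence (\ref{mains}) reads
\begin{equation}\label{F}
y_{tt}=F(s,y,y_s,y_{ss}),\qquad F(s,y,p,q):=4s(1-s)\,a(s,y,p)\,q+b(s,y,p),
\end{equation}
where
\begin{align*}
a&=c(s)(1+y)^4J^{-\gamma-1},\\
b&=2h(1+y)^3J^{-\gamma-1}\big(5(1+y)p+4sp^2\big)-2\nu h'\big((1+y)^2J^{-\gamma}-(1+y)^{-2}\big).
\end{align*}
These functions are smooth on the set $0\leq s\leq1$, $|y|<1/4$, $|p|<1/4$, and they satisfy $a>0$ and $b(s,0,0)=0$. Subscripts on $a,b,F$ denote partial derivatives in the independent arguments $s,y,p,q$. By a \emph{smooth solution} of (\ref{F}) we mean a solution in $C^\infty([0,T]\times[0,1])$ with $|y|,|y_s|<1/4$.

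The only further property of the nonlinearity that we need is the following.

\begin{Proposition}\label{str}
There is a smooth function $e(s,y,p)$ such that
$$b_p=B(s)\,a+4s(1-s)\,e .$$
\end{Proposition}

{\bf Proof}\ It suffices to show that $b_p-Ba$ vanishes at $s=0$ and at $s=1$. Note that $\partial J/\partial p=2s(1+y)^2$. At $s=0$ this derivative vanishes and $h=c$, so
$$b_p=10c(1+y)^4J^{-\gamma-1}=10a .$$
At $s=1$ we have $h=0$ and $h'=-c$, so
$$b_p=2\nu c(1+y)^2\cdot(-\gamma)J^{-\gamma-1}\cdot2(1+y)^2=-4(\nu+1)a.\qquad\blacksquare$$

\begin{Proposition}\label{uni}
Two smooth solutions of (\ref{F}) with the same values of $y$ and $y_t$ at $t=0$ coincide.
\end{Proposition}

{\bf Proof}\ The difference $z$ satisfies $z_{tt}=\langle F_q\rangle z_{ss}+\langle F_p\rangle z_s+\langle F_y\rangle z$, where $\langle\cdot\rangle$ is the mean over the segment joining the two solutions. Since $F_q=4s(1-s)a$ and $F_p=Ba+4s(1-s)(e+a_pq)$, Lemma \ref{lin} applies with $\alpha=\langle a\rangle$. $\blacksquare$\\

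To construct solutions, we differentiate (\ref{F}) in $s$ and treat $p$ as a second unknown. This gives the system
\begin{equation}\label{sys}
y_{tt}=F,\qquad p_{tt}=F_s+F_yp+F_pp_s+F_qp_{ss},
\end{equation}
in which $F$ and its derivatives are evaluated at $(s,y,p,p_s)$. By Proposition \ref{str}, it is the same as
\begin{equation}\label{sys2}
\begin{aligned}
y_{tt}&=4s(1-s)\,a\,p_s+b,\\
p_{tt}&=a\Lambda^+p+4s(1-s)\,p_s\,(e+a_s+a_yp+a_pp_s)+b_s+b_yp,
\end{aligned}
\end{equation}
where
$$\Lambda^+:=\Lambda+4(1-2s)\partial_s=4s(1-s)\partial_s^2+\big(14(1-s)-2(2\nu+4)s\big)\partial_s .$$
Observe that $y_s$ does not occur in (\ref{sys2}), and that outside $\Lambda^+p$ the derivative $p_s$ always carries the factor $s(1-s)$.

\section{Proof of the main result}

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We rely on the following standard result; see \cite[Chapter 16, \S\S1--2]{T}, and also \cite{K} and \cite[Chapter 2]{Maj}.\\

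{\bf Theorem on symmetric hyperbolic systems} {\it Consider
$$M_0(x,V)V_t=\sum_{j=1}^\ell M_j(x,V)\partial_jV+f(x,V),\qquad x\in\mathbb T^\ell,$$
where the coefficients are smooth for $|V|<1/4$, the matrices $M_0,\dots,M_\ell$ are symmetric, and $M_0$ is positive definite. Smooth solutions are determined by their initial values. Every smooth initial value with $|V|<1/4$ gives a smooth solution on some time interval, and this solution can be continued as long as $|V|\leq1/8$ and $\|V(t)\|_{C^1}$ stays bounded.}\\

Suppose in addition that $f(x,0)=0$, and let $k>\ell/2+1$ be an integer. As long as $\|V(t)\|_{C^1}\leq1/8$, the usual energy inequality reads
$$\|V(t)\|_{H^k}\leq Ce^{Ct}\|V(0)\|_{H^k}.$$
(Solve for $V_t$, apply $\partial^\alpha$ with $|\alpha|\leq k$, pair with $M_0\partial^\alpha V$, and integrate the top order term by parts. Moser's inequalities bound what remains by $C\|V\|_{H^k}^2$, with no inhomogeneous term because $f(x,0)=0$.) Since $H^k\subset C^1$, a continuity argument gives the form we shall use:
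\begin{itemize}
\item[$(*)$] for each $T>0$, every smooth initial value which is small enough in $H^k$ gives a solution in $C^\infty([0,T]\times\mathbb T^\ell)$ with $|V|\leq1/8$.
\end{itemize}

We now solve (\ref{F}) with data depending on a parameter $\sigma\in\mathbb T$.

\begin{Proposition}\label{ex}
For each $T>0$ there is $\delta>0$ with the following property. If $\psi_0,\psi_1\in C^\infty([0,1]\times\mathbb T)$ have $C^{\nu+10}$ norms at most $\delta$, then there is $y\in C^\infty([0,T]\times[0,1]\times\mathbb T)$ which, for each $\sigma$, is a smooth solution of (\ref{F}) with $y=\psi_0$ and $y_t=\psi_1$ at $t=0$.
\end{Proposition}

{\bf Proof}\ {\it Step 1: the sphere.} Let $d=2\nu+11$, write $x=(X,Z)\in\mathbb R^7\times\mathbb R^{2\nu+4}=\mathbb R^d$, and let $S$ be the unit sphere. The vector fields $D_{ij}=x_i\partial_j-x_j\partial_i$ are tangent to $S$ and satisfy
\begin{equation}\label{rot}
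\begin{aligned}
\sum_{i<j}D_{ij}\varphi\,D_{ij}\psi&=|x|^2\nabla\varphi\cdot\nabla\psi-(x\cdot\nabla\varphi)(x\cdot\nabla\psi),\\
\sum_{i<j}D_{ij}^2&=|x|^2\Delta-(x\cdot\nabla)^2-(d-2)\,x\cdot\nabla .
\end{aligned}
\end{equation}
If $\varphi$ is a function of $s=|X|^2$, then $\nabla\varphi=(2X\varphi_s,0)$, $x\cdot\nabla\varphi=2s\varphi_s$ and $\Delta\varphi=4s\varphi_{ss}+14\varphi_s$. Hence for functions of $s$ we have, on $S$,
\begin{equation}\label{rad}
\begin{aligned}
\sum_{i<j}D_{ij}\varphi\,D_{ij}\psi&=4s(1-s)\varphi_s\psi_s,\\
\sum_{i<j}D_{ij}^2\varphi&=4s(1-s)\varphi_{ss}+(14-2ds)\varphi_s=\Lambda^+\varphi .
\end{aligned}
\end{equation}

{\it Step 2: the lifted system.} Take a smooth radial function $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $S$ and supported in $1/2<|x|<2$. Put
$$\hat s(x):=\chi(x)\frac{|X|^2}{|x|^2}\in[0,1],\qquad \Omega:=(\chi D_{ij})_{i<j}.$$
We regard these as smooth objects on $\mathbb T^d$, identified with $[-\pi,\pi]^d$. For functions $Y,Q$ of $(t,x,\sigma)\in[0,T]\times\mathbb T^d\times\mathbb T$, consider
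\begin{equation}\label{lift}
\begin{aligned}
Y_{tt}&=a\,\Omega\hat s\cdot\Omega Q+b,\\
Q_{tt}&=a\,\Omega\cdot\Omega Q+(e+a_s+a_yQ)\,\Omega\hat s\cdot\Omega Q+a_p|\Omega Q|^2+b_s+b_yQ,
\end{aligned}
\end{equation}
where $a,b,e$ and their derivatives are evaluated at $(\hat s(x),Y,Q)$. The initial values are
$$(Y,Y_t,Q,Q_t)|_{t=0}=\chi(x)\,(\psi_0,\psi_1,\partial_s\psi_0,\partial_s\psi_1)(\hat s(x),\sigma).$$

The system (\ref{lift}) has the form $Y_{tt}=f_1$, $Q_{tt}=a\,\Omega\cdot\Omega Q+f_2$. Here $f_1,f_2$ are smooth functions of $(x,Y,Q,\Omega Q)$ which vanish at $(x,0,0,0)$, because $b(s,0,0)=0$. For $V=(Y,Q,Y',Q',W)$, with $W$ in place of $\Omega Q$, it becomes
$$Y_t=Y',\quad Q_t=Q',\quad Y'_t=f_1,\quad \frac1aQ'_t=\Omega\cdot W+\frac{f_2}a,\quad W_t=\Omega Q' .$$
The two forms are equivalent if $W=\Omega Q$ at $t=0$, since $(W-\Omega Q)_t=0$. The first order system is symmetric hyperbolic on $\mathbb T^{d+1}$, with $\sigma$ as one of the space variables. Indeed $M_0=\mathrm{diag}(1,1,1,1/a,I)$, and the only spatial derivatives are the symmetric pair $\Omega\cdot W$, $\Omega Q'$.

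Take $k=\nu+8>(d+1)/2+1$. Then $\|V(0)\|_{H^k}\leq C\delta$. For small $\delta$, $(*)$ gives a solution $Y,Q\in C^\infty([0,T]\times\mathbb T^{d+1})$ of (\ref{lift}) with $|V|\leq1/8$.\\

{\it Step 3: symmetry.} At each point with $|x|\geq2$ the system is an ordinary differential equation in $t$ with zero data, so $V=0$ there. We may therefore compose $Y,Q$ with any element of $G=O(7)\times O(2\nu+4)$. The functions $\chi$, $\hat s$ and the initial values are $G$-invariant. By (\ref{rot}) and $D_{ij}\chi=0$, so are the system (\ref{lift}) and the bound on $|V|$. By uniqueness, $Y$ and $Q$ are $G$-invariant. As $G$ is transitive on each level set of $s=|X|^2$ in $S$, we have
$$Y=y(t,s,\sigma),\qquad Q=p(t,s,\sigma)\qquad\mbox{on }S$$
for some functions $y,p$.

These functions are smooth on $[0,T]\times[0,1]\times\mathbb T$, by Whitney's observation on even functions \cite{W}. To see this, fix unit vectors $X_0,Z_0$ and restrict $Y,Q$ to the curve $(\xi X_0,\sqrt{1-\xi^2}\,Z_0)$, $|\xi|<1$, on which $s=\xi^2$. We obtain smooth functions of $(t,\xi,\sigma)$ which are even in $\xi$. The operator $\partial_s=(2\xi)^{-1}\partial_\xi$ preserves this class, since for $\varphi$ in it
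$$\frac{1}{\xi}\varphi_\xi(\xi)=\int_0^1\varphi_{\xi\xi}(\theta\xi)\,d\theta .$$
So all derivatives of $y,p$ extend continuously to $s=0$. Exchanging the roles of $X$ and $Z$ gives the same at $s=1$.\\

{\it Step 4: return to the equation.} On $S$ we have $\hat s=s$, and the fields $\chi D_{ij}=D_{ij}$ are tangent to $S$. By (\ref{rad}), the restriction of (\ref{lift}) to $S$ is (\ref{sys2}), that is, (\ref{sys}). Differentiate the first equation of (\ref{sys}) in $s$ and subtract the second. This gives
$$(y_s-p)_{tt}=F_y(s,y,p,p_s)\,(y_s-p).$$
For each $(s,\sigma)$ this is a linear ordinary differential equation in $t$ with zero initial values. Hence $p=y_s$, and the first equation of (\ref{sys}) is (\ref{F}). $\blacksquare$\\

{\bf Proof of Theorem \ref{T1}}\ By Proposition \ref{eig}, $y_1$ is smooth in $(t,s)$. So for a small fixed $\kappa>0$, Proposition \ref{ex} applies to
$$\psi_0=\kappa\sin\sigma\cdot y_1(0,s),\qquad \psi_1=\kappa\sin\sigma\cdot\partial_ty_1(0,s).$$
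Put $\varepsilon_0=\kappa/2$, and substitute $\sigma=\arcsin(\varepsilon/\kappa)$ for $|\varepsilon|\leq\varepsilon_0$. We obtain smooth solutions $y(t,s;\varepsilon)$ of (\ref{F}) with the same initial values as $\varepsilon y_1$, and $y$ is $C^\infty$ on the compact set $[0,T]\times[0,1]\times[-\varepsilon_0,\varepsilon_0]$.

By Proposition \ref{uni}, $y(\cdot\,;0)=0$. Differentiating (\ref{F}) in $\varepsilon$, we see that $\partial_\varepsilon y(\cdot\,;0)$ solves the linearized equation with the initial values of $y_1$. It equals $y_1$ by Lemma \ref{lin} and (\ref{L}). Taylor's formula now gives $y=\varepsilon y_1+\varepsilon w$ with
$$w=\varepsilon\int_0^1(1-\theta)\,(\partial_\varepsilon^2y)(t,s;\theta\varepsilon)\,d\theta .$$
Thus $w=w_t=0$ at $t=0$, and every derivative of $w$ in $(t,s)$ is bounded by a constant times $|\varepsilon|$. Since $s=r^2/R^2$, the same holds for the derivatives in $(t,r)$. $\blacksquare$

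\section{Cauchy problems}

Taking data independent of $\sigma$ in Proposition \ref{ex}, and using Proposition \ref{uni}, we obtain a counterpart of \cite[Theorem 2]{M}.

\begin{Theorem}
Assume (\ref{nu}) and let $T>0$. There is $\delta>0$ such that, whenever $\psi_0,\psi_1\in C^\infty([0,1])$ have $C^{\nu+10}$ norms at most $\delta$, the equation (\ref{F}) has exactly one smooth solution on $[0,T]\times[0,1]$ with $y=\psi_0(s)$ and $y_t=\psi_1(s)$ at $t=0$.
\end{Theorem}

{\bf Remark}\ The data are taken smooth in $r^2$, and not merely in $r$. Some such condition at the center is necessary: if $y_r(0,0)\neq0$, the second term of (\ref{main}) is unbounded as $r\to0$ at $t=0$.

\section{Concluding remark}

The hypothesis that $\nu$ is an integer has been used for two purposes. It makes $h$ smooth at $s=1$, and it makes $2\nu+4$ the dimension of a Euclidean space. For $\gamma=5/3$ and $\gamma=7/5$ the sphere of Section 4 still exists, but the coefficients of the lifted system have only finitely many derivatives, so $(*)$ does not apply as it stands. For such exponents we refer to \cite{J}.

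\section*{Appendix}

We prove Lemma \ref{eq}. The function $U=\bar\rho^{\gamma-1}$ is a positive constant multiple of $h$. It is positive on $[0,R)$, tends to $0$ at $R$, and satisfies the Lane-Emden equation
$$r^2U'(r)=-K\int_0^rU(r')^\nu r'^2dr',\qquad K=\frac{4\pi g_0}{A\gamma\nu}.$$
Hence $U'$ has a finite negative limit at $R$. Since $\nu$ is an integer, the equation $U''+2U'/r+KU^\nu=0$ is analytic for $r>0$ and all real $U$. So $U$ is analytic on $(0,R]$, with a simple zero at $R$.

Near the center, $\tilde U(\tau)=U(\sqrt\tau)$ satisfies
$$\tilde U(\tau)=U(0)-\frac K2\int_0^\tau\!\!\int_0^1\theta^2\,\tilde U(\theta^2\tau')^\nu\,d\theta\,d\tau' .$$
For small $\tau_0$ the right-hand side is a contraction of the ball $\sup|\tilde U-U(0)|\leq1$, both among continuous functions on $[0,\tau_0]$ and among functions continuous on $|\tau|\leq\tau_0$ and holomorphic inside. The two fixed points agree on $[0,\tau_0]$, so $\tilde U$ is analytic at $0$. Thus $h$ is analytic on $[0,1]$ and positive on $[0,1)$, with a simple zero at $s=1$. $\blacksquare$

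\end{document}
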